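# Sharp Bounds on Anticipation in Orthogonal Evolution

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum state that visits $p\le\infty$ mutually orthogonal states at times $nT$ can be found in a distant one of them at time $T/2$. Thomann estimated the probability of this *anticipation* for independently sampled spectra. We prove a sharp bound that holds for every state. If $4N\le p$, the $2N$ nearest states have total probability at most $\sum_{n=1}^N 2p^{-2}\sin^{-2}(\pi(n-\frac12)/p)$. We find all cases of equality and show that the ratio $N/p=1/4$ cannot be increased. For $p=\infty$ the sharp bound is $\frac{8}{\pi^2}\sum_{n=1}^N(2n-1)^{-2}$. It replaces Thomann's theorem for continuous spectrum, which cannot hold as stated. For random periodic states we remove the independence assumption and show that anticipation fails with exponentially small probability. Under independent sampling we determine the exact exponent for the probability of vanishing anticipation.

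# 0 Introduction

Let $q_t=e^{-iHt/\hbar}q$ be the orbit of a unit vector. It is an *orthogonal evolution* of period $p$ and step size $T$ if $(q_0,q_{nT})=\delta_{n\bmod p}$. Its *anticipation probabilities* are $p_n=|(q_{nT},q_{T/2})|^2$. We study the probability $p_{>N}$ of finding, at time $T/2$, one of the states $q_{nT}$ other than the $2N$ nearest ones.

Thomann [Th08] expressed the $p_n$ through a function called the spectral difference, and sampled its values independently from one law with variance $\sigma^2$. His Theorem 1 gives $p_{>N}\to\sigma^2\delta$ in probability, where $\delta=1-2N/p$. His Theorem 2 asserts $p_{>N}\ge\sigma^2$ for all $N$ when $p=\infty$. He also calls the constant spectral difference the case of minimum anticipation, without proving minimality. The sequel [Th10] treats general spectral measures and gives upper bounds and values for model states. We know of no later sharpening of the two theorems.

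Chapter 1 recalls the representation of the $p_n$.

Chapter 2 extends Thomann's Theorem 1 to dependent sampling, with exponential error bounds. Our Theorem 1 also identifies the exponent of vanishing anticipation. The tool is the prediction filter of Szegő and Kolmogorov [GS58]; its connection with spectral gaps of finitely valued processes is developed in [BSW18].

Chapter 3 contains the main result. Theorem 2 dispenses with sampling and proves that, for $\delta\ge\frac12$, the constant spectral difference and its translates are the only states that maximize the probability of the nearest $2N$ outcomes. For every $\delta<\frac12$ this fails when $p\equiv2\pmod 4$.

Chapter 4 shows why Thomann's Theorem 2 is false. Theorem 3 gives the sharp bound that holds in its place.

Theorems 2 and 3 are Fourier concentration inequalities under an amplitude constraint, a type of problem raised for pulses on the line by Wyner [Wy87]. The case $N=1$ is the classical bound on the first harmonic of a bounded function. The closest results known to us are those of Oganesyan [Og24], for indicator functions with time-bandwidth product at most $4/3$, and of Abreu and Speckbacher [AS26], who prove the Donoho–Stark conjecture for functions normalized in $L^2$. Neither covers our problem, in which the amplitude is bounded and the time-bandwidth product $2N$ is arbitrarily large.

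The final chapter gives an application and lists what remains open. Two kernel estimates are proved in the appendix.

# 1 Orthogonal Evolution

We fix the anticipation statistics and translate them into Fourier analysis. Throughout, $T/\hbar=1$.

## 1.1 Representation of Anticipation Probabilities

**Definition 1**

Let $N$ be an integer with $1\le N<p/2$.

a) $p_{tot}$ is the sum of the $p_n$ over one period, or over $\mathbb Z$ if $p=\infty$.

b) $p_{\le N}=\sum_{n=1-N}^{N}p_n$ and $p_{>N}=p_{tot}-p_{\le N}$.

c) The state is *complete* if $p_{tot}=1$, that is, if $q_{T/2}$ lies in the closed span of the $q_{nT}$.

The quantity $p_{>N}$ is the $p_N$ of [Th08], except that for $p=\infty$ it also contains the term $n=-N$. The next statement is [Th08, Propositions 1 and 3], with the spectral difference scaled to $[-1,1]$.

**Proposition 1**

a) If $p<\infty$, there are $z_0,\dots,z_{p-1}\in[-1,1]$ with
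$$p_n=\Big|\frac1p\sum_{k=0}^{p-1}z_ke^{-2\pi i(n-\frac12)k/p}\Big|^2 .$$

b) If $p=\infty$, there is a measurable $z:[0,2\pi)\to[-1,1]$ with
$$p_n=\Big|\int_0^{2\pi}z(\kappa)e^{-i(n-\frac12)\kappa}\frac{d\kappa}{2\pi}\Big|^2 .$$

c) Every such $z$ occurs, and $p_{tot}$ is the mean of $z^2$.

Proof:

Orthogonality fixes the Fourier coefficients of the spectral measure reduced modulo $2\pi$. The reduced measure is therefore uniform, on the points $2\pi k/p$ or on $[0,2\pi)$. Write the energy as $\kappa+2\pi j$ and let $z$ be the conditional mean of $(-1)^j$ given $\kappa$. This gives a) and b). Conditional weights $(1\pm z)/2$ on $j=0,1$ realize any $z$, and Parseval's identity gives $p_{tot}$.

q.e.d.

## 1.2 Near and Far Frequencies

Let $p<\infty$ and extend $z$ by $z_{k+p}=-z_k$. Norms and sums over $k$ refer to one period. The *frequencies* $\omega$ are the odd multiples of $\pi/p$ in $(-\pi,\pi]$. Put
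$$\hat z(\omega)=p^{-1/2}\sum_kz_ke^{-i\omega k},\qquad \rho(\omega)=|\hat z(\omega)|^2,\qquad \theta=\frac{2\pi N}{p}.$$
A frequency is *near* if $|\omega|<\theta$ and *far* otherwise. The orthogonal projection $P$ onto the near frequencies has convolution kernel
$$K(h)=\frac1p\sum_{\rm near}\cos\omega h=\frac{\sin\theta h}{p\sin(\pi h/p)},\qquad K(0)=\frac\theta\pi. \tag{1}$$
By proposition 1,
$$\|Pz\|^2=p\,p_{\le N},\qquad R:=\sum_{\rm far}\rho=p\,p_{>N}.$$

A *square wave* is a translate of the antiperiodic extension of the constant $1$. It has $\rho=1/(p\sin^2\frac\omega2)$, so its value of $p_{\le N}$ is
$$S_{N,p}=\sum_{n=1}^N\frac{2}{p^2\sin^2(\pi(n-\frac12)/p)}.$$
Midpoint sums underestimate the integral of a convex function. Hence its value $R_0$ of $R$ satisfies
$$R_0<\frac1{2\pi}\int_\theta^{2\pi-\theta}\frac{d\omega}{\sin^2(\omega/2)}=\frac2\pi\cot\frac\theta2<\frac4{\pi\theta}. \tag{2}$$

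# 2 Random Sampling

We show that anticipation needs only some unpredictability of each $z_k$ given its predecessors. In this chapter $p\to\infty$ and $1-2N/p\to\delta\in(0,1)$.

## 2.1 Sampling Scheme

**Definition 2**

Let $\mathcal F$ be a non-empty set of probability laws on $[-1,1]$.

a) An *$\mathcal F$-scheme* gives, for each $p$, a random vector $z$ such that the conditional law of each $z_k$ given $z_0,\dots,z_{k-1}$ belongs to $\mathcal F$ almost surely.

b) $\sigma^2$ is the infimum of the variances of the laws in $\mathcal F$.

c) $\Lambda(t)=\sup_{F\in\mathcal F,\,v\in\mathbb R}\int e^{-t(y-v)^2}dF(y)$ and $I(x)=\sup_{t\ge0}\,(-tx-\ln\Lambda(t))$.

d) $G(u,v)=(u/\delta)^\delta\,(v/(1-\delta))^{1-\delta}$ and $\Gamma=G(p_{>N},p_{\le N})$.

The scheme of [Th08] is the case $\mathcal F=\{F\}$. We write $a_F$ for the largest mass that $F$ gives to a single point, and put $\ln0=-\infty$.

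## 2.2 Prediction of the Spectral Difference

**Lemma 1**

For each $\varepsilon>0$ there are finitely many real polynomials $B(\zeta)=\sum B_j\zeta^j$ with $B_0=1$ such that, for all large $p$ and every $z$, one of them satisfies
$$\frac1p\sum_{k=\deg B}^{p-1}\Big(\sum_jB_jz_{k-j}\Big)^2\le\Gamma+\varepsilon .$$

Proof:

The weighted inequality of arithmetic and geometric means gives
$$G(u,v)=\inf_{r>0}\,(r^{1-\delta}u+r^{-\delta}v).$$
Since $G$ is continuous, finitely many $r$ attain this infimum within $\varepsilon/2$ on the compact triangle $u,v\ge0$, $u+v\le1$.

Fix one such $r$. Let $W=r^{-\delta}$ for $|\omega|<\pi(1-\delta)$ and $W=r^{1-\delta}$ on the rest of the circle. Then $\ln W$ has mean zero. Given $\eta>0$, choose a real cosine polynomial
$$f=f_0+2\sum_{j\ge1}f_j\cos j\omega\le\ln W,\qquad f_0\ge-\eta,$$
which lies below both values of $\ln W$ in a neighborhood of the discontinuities.

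The entire function $A(\zeta)=\exp\sum_{j\ge1}f_j\zeta^j$ has real coefficients, $A(0)=1$ and $|A(e^{i\omega})|^2=e^{f-f_0}$. Take $\eta$ small and let $B$ be a Taylor polynomial of $A$ of high degree. For large $p$, $|B(e^{i\omega})|^2$ is then at most $r^{-\delta}+\varepsilon/2$ at near frequencies and $r^{1-\delta}+\varepsilon/2$ at far ones. Parseval's identity gives the claim, even for the sum over a full period.

q.e.d.

**Proposition 2**

For any $\mathcal F$-scheme:

a) $\limsup p^{-1}\ln\Pr(\Gamma\le x)\le-I(x)$.

b) $I(x)>0$ for $0\le x<\sigma^2$.

c) If $\mathcal F=\{F\}$, then $I(x)\to-\ln a_F$ as $x\downarrow0$.

Proof:

a) Each term in lemma 1 has the form $(z_k-v)^2$, with $v$ determined by $z_0,\dots,z_{k-1}$. Markov's inequality and successive conditioning give
$$\Pr(\Gamma\le x)\le\sum_Be^{tp(x+\varepsilon)}\Lambda(t)^{p-\deg B}.$$
Let $p\to\infty$, then $\varepsilon\to0$, and optimize over $t$.

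b) In $\Lambda$ we may restrict $v$ to $[-1,1]$, so that $(y-v)^2\le4$. Convexity of the exponential gives $\Lambda(t)\le1-\sigma^2(1-e^{-4t})/4$. Thus $-\ln\Lambda(t)\ge\sigma^2t-O(t^2)$.

c) For $s>0$ we have $a_F\le\Lambda(t)\le\sup_vF([v-s,v+s])+e^{-ts^2}$. By compactness the supremum tends to $a_F$ as $s\downarrow0$. Hence $\Lambda(t)\downarrow a_F$ as $t\to\infty$, and the claim follows.

q.e.d.

## 2.3 Failure Probability

**Theorem 1: Anticipation (Random Sampling)**

a) For any $\mathcal F$-scheme with $\sigma>0$, the probability that $p_{>N}\le\delta\sigma^{2/\delta}/e$ is exponentially small in $p$.

b) If all laws in $\mathcal F$ have the same mean $m_1$ and variance $\sigma^2$, then $\Pr(|p_{>N}-\sigma^2\delta|>\varepsilon)$ is exponentially small in $p$ for every $\varepsilon>0$.

c) For independent sampling from $F$, and for every $\delta\in(0,1)$,
$$\lim_{\varepsilon\downarrow0}\,\limsup_{p\to\infty}\frac1p\ln\Pr(p_{>N}\le\varepsilon)=\ln a_F .$$
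The same holds with $\liminf$ in place of $\limsup$.

Proof:

a) On this event $\Gamma\le\sigma^2e^{-\delta}(1-\delta)^{-(1-\delta)}<\sigma^2$. Apply proposition 2a) and b).

b) Put $z'_k=(z_k-m_1)/2$ for $0\le k<p$, and mark its statistics by a prime. Fix $\eta>0$. Outside an event of exponentially small probability, the Azuma–Hoeffding inequality gives $p'_{tot}\le\sigma^2/4+\eta$, and proposition 2 gives $\Gamma'\ge\sigma^2/4-\eta$.

Now $G(u,v)\le u+v$, with equality only if $u=\delta(u+v)$. By compactness, $p'_{>N}$ is therefore arbitrarily close to $\delta\sigma^2/4$ when $\eta$ is small. Finally, the triangle inequality and (2) give
$$\Big|\sqrt{p_{>N}}-2\sqrt{p'_{>N}}\Big|\le\sqrt{R_0/p}\to0 .$$

c) If $p_{>N}\le\varepsilon$, then $\Gamma\le G(\varepsilon,1)$. The upper bound follows from proposition 2a) and c). Conversely, if $a_F>0$, then with probability $a_F^p$ all $z_k$ equal a fixed heaviest atom. In that case $p_{>N}\le R_0/p\to0$.

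q.e.d.

# 3 Anticipation (Point Spectrum)

We now consider all states of a fixed period. Assume $4N\le p<\infty$, so that $\theta\le\pi/2$. Call $z$ *extremal* if it maximizes $\|Pz\|^2$ on $[-1,1]^p$. We show that an extremal $z$ changes sign only once per period.

## 3.1 Extremal States

**Definition 3**

Let $z$ take the values $\pm1$.

a) $d_k=(z_{k+1}-z_k)/2$. A *jump* is an index with $d_k\ne0$.

b) $J$ is the number of jumps per period. It is odd, and $J=1$ exactly for square waves.

c) A *run* is a maximal block of equal values of $z$.

d) $D(L)$ is the number of $k$ per period with $z_{k+L}\ne z_k$.

Parseval's identity gives
$$D(L)=\sum_\omega\rho\,\sin^2\frac{L\omega}2,\qquad|\hat d|^2=\rho\,\sin^2\frac\omega2. \tag{3}$$

Part a) below is a quantitative form of the usual level-set condition for maximizers (compare [Og24, Proposition 1]). Part c) uses a trigonometric minorant, in the manner of Ingham [In36].

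**Proposition 3**

Let $z$ be extremal and $g=Pz$.

a) $|z_k|=1$ and $z_kg_k\ge\theta/\pi$ for all $k$. Moreover $J\le2N-1$.

b) $R\le R_0$.

c) If $L\ge1$ is an integer, $L\theta\le\pi/2$ and $c=\cos L\theta$, then
$$R\ge D(L)-\frac{D(2L)}{2(1+c)}\ge\frac{c}{1+c}\,D(L).$$

Proof:

a) Since $K(0)>0$, $\|Pz\|^2$ is strictly convex in each coordinate, so $|z_k|=1$. Reversing the sign of $z_k$ changes it by $4K(0)-4z_kg_k$, which cannot be positive.

As a function of real $x$, $g$ is a non-vanishing exponential times a non-zero polynomial of degree at most $2N-1$ in $e^{2\pi ix/p}$. It has at most $2N-1$ zeros per period, and every jump requires one.

b) By a), $R=p-\|Pz\|^2$. Compare with a square wave.

c) With $x=\cos L\omega$, put
$$V=\frac{(c-x)(1-x)}{2(1+c)}=\sin^2\frac{L\omega}2-\frac{\sin^2L\omega}{2(1+c)}.$$
Then $V\le1$ everywhere and $V\le0$ at near frequencies. Hence $R\ge\sum V\rho$, which by (3) is the first inequality. The second follows from $D(2L)\le2D(L)$.

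q.e.d.

## 3.2 Three Jumps

The following estimate is proved in the appendix.

**Lemma 2**

Let $N\ge2$, let $p>0$ be real, and define $K$ by (1). For real $a,b>0$ with $a+b\le2p/3$,
$$3K(0)-2K(a)-2K(b)+2K(a+b)\le1.48\,\theta .$$

Suppose that an extremal $z$ has $J=3$. Then $N\ge2$ by proposition 3a). If $a,b$ are the lengths of its two shortest runs, the left side of lemma 2 equals $\|Pd\|^2$. Using (3) and $|\sin Lx|\le L|\sin x|$, we obtain
$$R\ge D(L)-\sum_{\rm near}\rho\,\sin^2\frac{L\omega}2\ge D(L)-L^2\|Pd\|^2\ge D(L)-1.48\,L^2\theta. \tag{4}$$

## 3.3 Narrow Windows

**Proposition 4**

If $\theta\le5/4$, every extremal $z$ has $J=1$.

Proof:

Put $L=\lceil5/(8\theta)\rceil$ and $\varphi=L\theta$. Then $5/8\le\varphi\le5/4$.

*Step 1: $D(L)<5L$.* The function
$$\frac{\varphi\cos\varphi}{1+\cos\varphi}=\frac\varphi2\Big(1-\tan^2\frac\varphi2\Big)$$
is concave on $[5/8,5/4]$. At both ends it exceeds $0.27>4/(5\pi)$. Proposition 3 and (2) give $0.27\,D(L)/L\le\theta R<4/\pi$, as required.

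*Step 2: every run has length at least $L$.* Suppose that a run occupies $j+1,\dots,j+\ell$ with $\ell<L$. Then $\ell\theta<5/8$. By proposition 3a),
$$X:=\big|(g_{j+1}-g_j)-(g_{j+\ell+1}-g_{j+\ell})\big|\ge\frac{4\theta}\pi .$$
The Fourier multiplier of this double difference has modulus $|e^{i\omega}-1|\,|e^{i\ell\omega}-1|\le\ell\omega^2$. The Cauchy–Schwarz inequality gives
$$X^2\le\ell^2\Big(\frac1p\sum_{\rm near}\omega^2\Big)\Big(\sum_{\rm near}\omega^2\rho\Big)\le\ell^2\cdot\frac{\theta^3}{3\pi}\cdot\frac{\theta^2D(L)}{\sin^2(\varphi/2)}.$$
The first bracket is a midpoint sum of a convex function. For the second we used (3) and the fact that $\omega/\sin(L\omega/2)$ increases on $(0,\theta]$.

The function $\varphi/\sin^2(\varphi/2)$ decreases on $[5/8,5/4]$ and is below $6.7$ at $5/8$. By step 1,
$$\frac{16}{\pi^2}\le\frac{X^2}{\theta^2}<\frac{25}{64}\cdot\frac{5\cdot6.7}{3\pi}<1.4 .$$
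This is impossible, since $16/\pi^2>1.6$.

*Step 3: $J=1$.* By step 2, at most one jump lies between $k$ and $k+L$, so $D(L)=JL$. By step 1, $J$ is $1$ or $3$. If $J=3$, then (4) gives
$$\theta R\ge\varphi\,(3-1.48\,\varphi).$$
The right side is concave and exceeds $1.29>4/\pi$ at both $5/8$ and $5/4$. This contradicts proposition 3b) and (2).

q.e.d.

## 3.4 Wide Windows

As $\theta$ approaches $\pi/2$, the second bound in proposition 3c) becomes trivial. The cause is the pattern $++--++--$, whose frequency is $\pi/2$. Sequences consisting mostly of this pattern need a separate estimate, proved in the appendix.

**Lemma 3**

Let $5/4<\theta\le\pi/2$. Suppose that $z$ takes the values $\pm1$, has $J\ge5$, has no run of length $1$, and has at most two runs per period longer than $2$. Then $\|Pd\|^2<J-1$.

**Proposition 5**

If $5/4<\theta\le\pi/2$, every extremal $z$ has $J=1$.

Proof:

Put $c=\cos\theta$, so that $0\le c<0.316$. Proposition 3b) and (2) give
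$$R<\frac2\pi\cot\frac\theta2=\frac{2(1+c)}{\pi\sin\theta}<0.68\,(1+c)<0.9. \tag{5}$$
Each of the following four cases contradicts (5).

*Case 1: $J=3$.* By (4) with $L=1$, $R\ge3-1.48\,\theta$. The function $3-1.48\,\theta-\frac2\pi\cot\frac\theta2$ is concave, exceeds $0.26$ at $5/4$ and exceeds $0.03$ at $\pi/2$. It is therefore positive throughout.

*Case 2: there are $J_1\ge1$ runs of length $1$.* Here $D(1)=J$ and $D(2)=2J-2J_1$. Proposition 3c) gives
$$R\ge\frac{Jc+J_1}{1+c}\ge1.$$

*Case 3: $J\ge5$, no run has length $1$, and $M\ge3$ runs are longer than $2$.* Now $\sum d_kd_{k+1}=0$ and $\sum d_kd_{k+2}=-(J-M)$. With $x=\cos\omega$, this means
$$\sum|\hat d|^2=J,\qquad\sum x|\hat d|^2=0,\qquad\sum x^2|\hat d|^2=\frac M2 .$$
The function $(c-x)(1-x)^2/(4(1+c))$ is at most $1$ everywhere and at most $0$ at near frequencies. Summing it against $\rho$ and using (3),
$$R\ge\sum_\omega\frac{(c-x)(1-x)}{2(1+c)}\,|\hat d|^2=\frac{2Jc+M}{4(1+c)}\ge\frac34+\frac{7c}{4(1+c)}\ge\frac34+c .$$

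*Case 4: $J\ge5$, no run has length $1$, and at most two runs are longer than $2$.* By (3) and lemma 3, $R\ge J-\|Pd\|^2>1$.

q.e.d.

Propositions 4 and 5 together give the main result.

**Theorem 2: Anticipation (Point Spectrum)**

a) If $4N\le p<\infty$, every orthogonal evolution of period $p$ satisfies
$$p_{>N}\ge p_{tot}-S_{N,p}.$$
Equality holds exactly when the spectral difference is a square wave.

b) In this range, the minimum of $p_{>N}$ over complete states is $1-S_{N,p}>0$.

c) If $p\equiv2\pmod4$ and $p/4<N<p/2$, some complete state has $p_{>N}=0$. Hence the constant $1/4$ in a) and b) is best possible.

Proof:

a) The maximum of $p_{\le N}=\|Pz\|^2/p$ is attained, by compactness. Every maximizer is a square wave, and every square wave has $p_{\le N}=S_{N,p}$.

b) Square waves are complete and have $\rho>0$ at every frequency. Apply a).

c) Take $z_0=z_1=1$ and $z_{k+2}=-z_k$. Since $p/2$ is odd, $z_{k+p}=-z_k$. The only frequencies present are $\pm\pi/2$, and these are near when $4N>p$.

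q.e.d.

# 4 Anticipation (Continuous Spectrum)

Let $p=\infty$. We first rule out a constant lower bound and then prove the sharp one.

## 4.1 Decay of the Tail

**Proposition 6**

Every orthogonal evolution with $p=\infty$ has $p_{>N}\to0$ as $N\to\infty$.

Proof:

By Bessel's inequality $\sum p_n\le1$, and $p_{>N}$ is a tail of this series.

q.e.d.

Thus no state has $p_{>N}\ge\sigma^2>0$ for all $N$, contrary to [Th08, Theorem 2b]. The argument given there integrates a continuum of independent variables as though they formed a measurable function.

## 4.2 Minimum Anticipation

Extend $z$ by $z(\kappa+2\pi)=-z(\kappa)$. We keep the notation of section 1.2 and definition 3, with period length $2\pi$ in place of $p$ and integrals in place of sums over $k$. The frequencies are now all half-odd integers, $\theta=N$, and $D(L)$ is a Lebesgue measure, defined for real $L>0$.

A square wave has $\rho=2/(\pi\omega^2)$. Its value of $p_{\le N}$ and its value of $R$ are therefore
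$$S_{N,\infty}=\frac8{\pi^2}\sum_{n=1}^N\frac1{(2n-1)^2},\qquad R_0=\frac2\pi\sum_{|\omega|>N}\omega^{-2}<\frac4{\pi\theta}.$$

**Proposition 7**

The maximum of $\|Pz\|^2$ over $|z|\le1$ is attained, and every maximizer is a square wave almost everywhere.

Proof:

The constraint set is weakly compact in $L^2$ and $P$ has finite rank, so a maximizer $z$ exists. Put $g=Pz\ne0$. For any competitor $y$,
$$\|Py\|^2\ge\|Pz\|^2+2(g,y-z).$$
Hence $z=\operatorname{sign}g$ almost everywhere. It follows that $J$ is odd, $J\le2N-1$ and $R\le R_0$.

Let $\kappa_0$ be a jump. Reversing $z$ on $[\kappa_0,\kappa_0+\varepsilon]$ changes $\|Pz\|^2$ by
$$\big(4K(0)-2|g'(\kappa_0)|\big)\varepsilon^2+o(\varepsilon^2).$$
Thus $|g'(\kappa_0)|\ge2\theta/\pi$. The signs of $g'$ alternate from jump to jump.

Take $L=5/(8\theta)$, so that $\varphi=5/8$. The first identity in (3) and the proof of proposition 3c) hold for real $L$. Step 1 of proposition 4 therefore gives $D(L)<5L$.

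A run $[\kappa_0,\kappa_0+\ell]$ has $X:=|g'(\kappa_0)-g'(\kappa_0+\ell)|\ge4\theta/\pi$. The multiplier of this difference has modulus $|\omega|\,|e^{i\ell\omega}-1|\le\ell\omega^2$. These are the two facts used in step 2, whose estimate excludes $\ell<L$. Hence $D(L)=JL$ and $J\le3$.

If $J=3$, then $N\ge2$, and $z'/2$ consists of three alternating unit point masses per period. Lemma 2 gives $\sum_{\rm near}(\omega/2)^2\rho\le1.48\,\theta$. Since $|\sin(L\omega/2)|\le L|\omega|/2$, we get $R\ge3L-1.48L^2\theta$ as in (4). Then $\theta R>1.29>4/\pi$, a contradiction.

q.e.d.

**Theorem 3: Anticipation (Continuous Spectrum)**

Let $p=\infty$ and $\tilde n=\max(n,1-n)$.

a) Every orthogonal evolution satisfies $p_{>N}\ge p_{tot}-S_{N,\infty}$ for all $N\ge1$. Equality for any one $N$ holds exactly for square waves.

b) Every complete state satisfies
$$p_{>N}\ge\frac8{\pi^2}\sum_{n>N}\frac1{(2n-1)^2}>\frac4{\pi^2(2N+1)}.$$

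c) For every complete state and every non-decreasing $f\ge0$,
$$\sum_{n\in\mathbb Z}f(\tilde n)\,p_n\ge\frac8{\pi^2}\sum_{n\ge1}\frac{f(n)}{(2n-1)^2},$$
with equality for square waves. In particular, $\sum\tilde n^rp_n$ is infinite for all complete states if and only if $r\ge1$.

Proof:

a) By proposition 7.

b) Use a), the identity $\sum_{n\ge1}(2n-1)^{-2}=\pi^2/8$ and comparison with an integral.

c) The left side equals $f(1)+\sum_{N\ge1}(f(N+1)-f(N))\,p_{>N}$. Apply b) to each term.

q.e.d.

Completeness cannot be dropped from b) and c). The spectral difference $z=\sin(\kappa/2)$ has $p_{tot}=\frac12$ and $p_{>1}=0$.

# 5 Conclusions

## 5.1 Summary

Every complete state exhibits anticipation beyond the $2N$ nearest states when $4N\le p\le\infty$, and the least possible amount is that of a square wave. The threshold $N=p/4$ is sharp. Under random sampling with $\sigma>0$, anticipation of constant strength fails only with exponentially small probability.

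## 5.2 Statistical Premises

Section 5.2 of [Th08] defends three premises: the spectral differences are independent, their law does not depend on the index, and it does not depend on the period. Theorem 1a) replaces all three by a positive lower bound on the conditional variances. Theorem 1b) recovers the value $\sigma^2\delta$ from the first two conditional moments alone. Theorems 2 and 3 need no statistical premise.

## 5.3 Applications

Suppose that $e^{-iHT/\hbar}$ is the shift on a ring of $p$ sites or on $\ell^2(\mathbb Z)$. A particle starting on one site is then a complete orthogonally evolving state. It is known that such an $H$ cannot be short-ranged on $\mathbb Z$ [WW20, ZFFM20].

Theorems 2 and 3 give an exact measure of the resulting spread. For $4N\le p$, the particle lies outside the $2N$ nearest sites at time $T/2$ with probability at least $1-S_{N,p}$, whatever the choice of $H$. The lattice momentum attains this bound for all these $N$ at once.

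## 5.4 Open Problems

We have not determined the minimum of $p_{>N}$ over complete states when $N>p/4$ and $p\not\equiv2\pmod4$, nor its analog at times other than $T/2$. The exponent in Theorem 1c) is exact in the limit $\varepsilon\downarrow0$. For a fixed threshold between $0$ and $\sigma^2\delta$ we have proved exponential decay, but have not identified the rate.

# 7 Appendix: Proofs of Lemmas 2 and 3

## 7.1 Three Jumps

We first show that
$$|K(h)|\le\gamma K(0)\quad\text{for }\ \frac\pi\theta\le h\le p-\frac\pi\theta,\qquad\gamma=\sqrt{2/27}. \tag{6}$$
Since $K(p-h)=-K(h)$, we may assume $h\le p/2$. With $t=\theta h\in[\pi,N\pi]$,
$$\frac{|K(h)|}{K(0)}=\frac{|\sin t|}{2N\sin(t/2N)}.$$
For $t\ge2\pi$ the denominator is at least $2N\sin(\pi/N)\ge4$, and $1/4<\gamma$. For $\pi\le t\le2\pi$ it is at least $4\sin(t/4)$. The quotient is then at most $u(1-2u^2)$, where $u=\cos(t/4)\in[0,1/\sqrt2]$. The maximum of this cubic is $\gamma$, which proves (6).

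On $[0,\pi/\theta]$ the kernel is non-negative and decreasing, by the two expressions in (1). If $a+b\le\pi/\theta$, the left side of lemma 2 is therefore at most $3K(0)$.

Otherwise, note that $a+b\le2p/3<p-\pi/\theta$, because $N\ge2$. Then (6) gives $K(a+b)\le\gamma K(0)$, while $K(a),K(b)\ge-\gamma K(0)$. The left side is at most $(3+6\gamma)\theta/\pi<1.48\,\theta$.

q.e.d.

## 7.2 Runs of Length Two

Under the hypotheses of lemma 3, $p\ge2J$. In a suitably chosen period, the jumps form one or two *chains*, each with spacing $2$ and alternating signs. Put $w(h)=1/(p\sin(\pi h/p))$ and $\psi=\pi-2\theta\in[0,\pi/2)$.

*One chain.* Let $d'$ be the part of $d$ on a chain of $m$ jumps. Since $(-1)^lK(2l)=-w(2l)\sin l\psi$,
$$\|Pd'\|^2=m\Big(\frac12-\frac\psi{2\pi}\Big)-2\sum_{l=1}^{m-1}b_l\sin l\psi,\qquad b_l=(m-l)\,w(2l).$$
The $b_l$ decrease, being products of the positive non-increasing factors $(m-l)/(p-2l)$ and $(p-2l)w(2l)$. For $\psi>0$, every partial sum satisfies
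$$\sum_{l=1}^r\sin l\psi=\frac{\cos(\psi/2)-\cos((r+\frac12)\psi)}{2\sin(\psi/2)}\ge-\frac12\tan\frac\psi4 .$$
Summation by parts, together with $w(2)\le\frac14$ and $\tan(\psi/4)\le\psi/\pi$, yields
$$-2\sum_{l=1}^{m-1}b_l\sin l\psi\le\frac{m\psi}{4\pi}.$$
This also holds for $\psi=0$. Hence $\|Pd'\|^2\le m/2$. If there is only one chain, the lemma follows from $J/2<J-1$.

*Two chains.* Write $d=d'+d''$, with $m'$ and $m''$ jumps, separated by runs of lengths $\ell,\ell'\ge3$. The distances between jumps of different chains are
$$h=\ell+2(i+j),\qquad0\le i<m',\quad0\le j<m''.$$
Going the other way round the period,
$$p-h=\ell'+2\big((m'-1-i)+(m''-1-j)\big).$$
The inequality $\sin\pi s\ge\pi s(1-s)$ on $[0,1]$ gives $|K(h)|\le w(h)\le\frac1\pi\big(\frac1h+\frac1{p-h}\big)$. At most $\min(t,J-t)$ pairs have $i+j+1=t$. Therefore
$$|(Pd',d'')|\le\frac1\pi\sum_{i,j}\frac1{i+j+\frac32}\le\frac{\tau_J}\pi,\qquad\tau_J=\sum_{t=1}^{J-1}\frac{\min(t,J-t)}{t+\frac12}.$$
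Combining this with the one-chain bound,
$$J-\|Pd\|^2\ge\frac J2-\frac2\pi\tau_J. \tag{7}$$

For $J=5$ we have $\tau_5=\frac23+\frac45+\frac47+\frac29<2.27$, so the right side of (7) exceeds $1.05$. For odd $J$,
$$\tau_{J+2}-\tau_J=\sum_{t=(J+1)/2}^{J}\Big(\frac1{t+\frac12}+\frac1{t+\frac32}\Big)<2\int_{(J+1)/2}^{J+1}\frac{dx}x=2\ln2<\frac\pi2 .$$
The right side of (7) thus increases along odd $J$, and it exceeds $1$ for all odd $J\ge5$.

q.e.d.
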